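\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}

\title[A short proof of the convergence of SCF sequences]{A short proof of the convergence of SCF sequences for the Hartree-Fock equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The self-consistent field (SCF) method looks for solutions of the Hartree-Fock equation by repeatedly diagonalizing the Fock operator. Ashida proved that, under a uniform spectral gap, the even and the odd iterates converge in $H^2$ after multiplication by unitary matrices. We give a short proof of this theorem, which also removes the decay assumption on the initial orbitals. The main observation is that one step of the method is an analytic map with relatively compact range on an open set of trace class operators. This gives both the compactness of the sequence and the reduction to the finite-dimensional \L ojasiewicz inequality.
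\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{intro}
We study $N$ electrons in the field of $n$ nuclei with charges $Z_l>0$ and positions $R_l\in\mathbb R^3$. The one-electron Hamiltonian is
$$h:=-\Delta+V,\qquad V(x):=-\sum_{l=1}^n\frac{Z_l}{|x-R_l|},$$
and we put $Z:=\sum_lZ_l$. We write $L^2$ and $H^s$ for $L^2(\mathbb R^3)$ and $H^s(\mathbb R^3)$, and $\lVert\cdot\rVert$ for the norm of $L^2$. In the Hartree-Fock approximation a state is a tuple of orbitals in
$$\mathcal W:=\{\Phi={}^t(\varphi_1,\dots,\varphi_N)\in(H^2)^N:\langle\varphi_i,\varphi_j\rangle=\delta_{ij}\}.$$
Its density operator is the orthogonal projection $D_\Phi:=\sum_{i=1}^N\langle\varphi_i,\cdot\,\rangle\varphi_i$. Two elements of $\mathcal W$ have the same density operator exactly when one is obtained from the other by an $N\times N$ unitary matrix.

It will be important to define the Fock operator on a linear space containing these projections. Let $\mathcal T$ be the real Banach space of selfadjoint trace class operators on $L^2$, with the trace norm $\lVert\cdot\rVert_1$. The Hilbert-Schmidt norm is denoted by $\lVert\cdot\rVert_2$. An operator $D=\sum_jt_j\langle u_j,\cdot\,\rangle u_j\in\mathcal T$, where the $u_j$ are orthonormal, has the kernel $D(x,y)=\sum_jt_ju_j(x)\overline{u_j(y)}$ and the density $\rho_D=\sum_jt_j|u_j|^2$. Both depend linearly on $D$. Set
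$$(G(D)w)(x):=\int\frac{\rho_D(y)w(x)-D(x,y)w(y)}{|x-y|}\,dy,\qquad F(D):=h+G(D).$$
The Fock operator $F(D)$ is selfadjoint on $H^2$ and bounded below (see Section \ref{fock}). Its min-max values are
$$\lambda_j(D):=\inf_{\substack{M\subset H^2\\ \dim M=j}}\ \max_{\substack{w\in M\\ \lVert w\rVert=1}}\langle w,F(D)w\rangle,\qquad j\geq1.$$
The Hartree-Fock equation for $\Phi\in\mathcal W$ and $\epsilon_1,\dots,\epsilon_N\in\mathbb R$ reads
$$F(D_\Phi)\varphi_i=\epsilon_i\varphi_i,\qquad 1\leq i\leq N.$$

An SCF sequence is a sequence $\{\Phi^k\}_{k\geq0}\subset\mathcal W$ such that, with $D_k:=D_{\Phi^k}$,
$$F(D_k)\varphi_i^{k+1}=\epsilon_i^{k+1}\varphi_i^{k+1},\qquad 1\leq i\leq N,$$
where $\epsilon_1^{k+1}\leq\dots\leq\epsilon_N^{k+1}$ are the $N$ lowest eigenvalues of $F(D_k)$. It is called uniformly well posed if these eigenvalues lie below the essential spectrum and are separated from the rest of the spectrum by a gap $\gamma>0$ independent of $k$, multiplicities being counted. By the min-max principle \cite{RS4}, this is the condition
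\begin{itemize}
\item[(UWP)] $\lambda_{N+1}(D_k)-\lambda_N(D_k)\geq\gamma$ for all $k\geq0$.
\end{itemize}

This condition is due to Canc\`es and Le Bris \cite{CB}. They found that the method alternately minimizes a symmetric functional $E$ of two density operators, and obtained convergence of $(D_k,D_{k+1})$ along a subsequence. Levitt \cite{Le} used the \L ojasiewicz inequality to prove that $D_{2k}$ and $D_{2k+1}$ converge when the problem is discretized in a finite basis. Ashida \cite{As} proved convergence without discretization, and his is the only proof in that setting that we know of. Our purpose is to give a simpler one.

\begin{thm}\label{main}
For every uniformly well posed SCF sequence $\{\Phi^k\}$ there are $\Xi^\infty,\tilde\Xi^\infty\in\mathcal W$ and $N\times N$ unitary matrices $A_k$ such that, as $k\to\infty$,
\begin{gather*}
\lVert D_{2k}-D_{\Xi^\infty}\rVert_1\to0,\qquad\lVert D_{2k+1}-D_{\tilde\Xi^\infty}\rVert_1\to0,\\
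\lVert A_{2k}\Phi^{2k}-\Xi^\infty\rVert_{(H^2)^N}\to0,\qquad\lVert A_{2k+1}\Phi^{2k+1}-\tilde\Xi^\infty\rVert_{(H^2)^N}\to0.
\end{gather*}
\end{thm}

\begin{rem}
Since $\lVert\cdot\rVert_2\leq\lVert\cdot\rVert_1$, this contains \cite[Theorem 1.1]{As}. That theorem assumes in addition that $(1+|x|^2)^{1/2}\varphi_i^0\in L^2$ for all $i$, which we do not need.
\end{rem}

The description of the limits in \cite[Theorem 1.3]{As} follows as well.

\begin{thm}\label{limits}
In the situation of Theorem \ref{main} the following hold.

(1) We have $\lambda_{N+1}(D)-\lambda_N(D)\geq\gamma$ for $D=D_{\Xi^\infty}$ and $D=D_{\tilde\Xi^\infty}$. In particular, we may choose a tuple $\hat\Phi^\infty\in\mathcal W$ of eigenfunctions of $F(D_{\Xi^\infty})$ for its $N$ lowest eigenvalues $\hat\epsilon_i^\infty:=\lambda_i(D_{\Xi^\infty})$.

(2) We have $\tilde\Xi^\infty=A_\infty\hat\Phi^\infty$ for a unitary matrix $A_\infty$, and $\epsilon_i^{2k+1}\to\hat\epsilon_i^\infty$.

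(3) The following conditions are equivalent, and they imply that $\hat\Phi^\infty$ solves the Hartree-Fock equation with $\epsilon_i=\hat\epsilon_i^\infty$:
\begin{itemize}
\item[(a)] $\Xi^\infty=\Theta\tilde\Xi^\infty$ for a unitary matrix $\Theta$;
\item[(b)] $D_{\hat\Phi^\infty}=D_{\Xi^\infty}$;
\item[(c)] $\hat\Phi^\infty$ spans the spectral subspace of $F(D_{\hat\Phi^\infty})$ for its $N$ lowest eigenvalues.
\end{itemize}
\end{thm}

The proof in \cite{As} works with orbitals and Lagrange multipliers. It propagates a weighted estimate along the iteration, shows that the sequence approaches a critical set, proves that this set is compact, and decomposes the Hessian of a Lagrangian into an isomorphism and a compact operator. Further estimates are needed to pass between density operators and orbitals, and from $L^2$ to $H^2$.

We work instead with the map $T$ that sends $D$ to the spectral projection of $F(D)$ for its $N$ lowest eigenvalues. One cutoff estimate shows that $T$ has relatively compact range on a whole neighborhood of the sequence in $\mathcal T$. Then the sequence is relatively compact, and the derivative of $T$ is automatically compact, so no Hessian has to be computed. We use the functional $E(T(D),T(\tilde D))$, which is defined on an open set and needs no multipliers. Finally, $\Ran T(D)$ locally has an orthonormal basis depending analytically on $D$ in $H^2$. Evaluating this basis along the sequence produces the matrices $A_k$ and the convergence in $H^2$.

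Several ingredients come from earlier work. The functional $E$ and its decrease (Lemma \ref{descent}) are from \cite{CB}. The covering and telescoping arguments in Section \ref{proofs} follow \cite{Le}, which builds on Salomon \cite{Sa}. The cancellation of the Coulomb singularity by a Lipschitz weight, which underlies \eqref{comm}, is also used in \cite[Lemma 2.7]{As}. Lemma \ref{loj} is a variant for fixed point equations of the finite-dimensional reduction of Simon \cite{Si}; see \cite{Ch,FM} for abstract versions. The analyticity of spectral projections \cite{Ka} and the compactness of the derivative of a compact map \cite{Ze} are classical. We prove all these ingredients below. Apart from textbook functional analysis, we rely only on the two theorems stated at the start of Section \ref{lojsec}.

Section \ref{fock} contains elementary bounds on $F(D)$, which are applied to the map $T$ in Section \ref{map}. Section \ref{lojsec} treats the \L ojasiewicz inequality, and Section \ref{proofs} completes the proofs.

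\section{Estimates for the Fock operator}\label{fock}

\begin{lem}\label{G}
Let $D\in\mathcal T$ and $w\in H^1$, and let $\chi$ be a smooth bounded function with bounded gradient. Then
\begin{gather}
\lVert Vw\rVert\leq2Z\lVert\nabla w\rVert,\qquad\lVert G(D)w\rVert\leq4\lVert D\rVert_1\lVert\nabla w\rVert,\label{hardy}\\
\lVert[G(D),\chi]w\rVert\leq\lVert\nabla\chi\rVert_{L^\infty}\lVert D\rVert_1\lVert w\rVert.\label{comm}
\end{gather}
Moreover, $\langle w,G(D_\Phi)w\rangle\geq0$ for all $\Phi\in\mathcal W$.
\end{lem}

\begin{proof}
Hardy's inequality $\lVert|\cdot-y|^{-1}w\rVert\leq2\lVert\nabla w\rVert$, $y\in\mathbb R^3$, gives the bound on $V$. Together with Minkowski's inequality, it bounds the norm of the first term of $G(D)w$ by $2\lVert\rho_D\rVert_{L^1}\lVert\nabla w\rVert$. Together with the Cauchy-Schwarz inequality, it bounds the second term at $x$ by $2\lVert D(x,\cdot)\rVert\lVert\nabla w\rVert$. Since $\lVert\rho_D\rVert_{L^1}$ and $\lVert D\rVert_2$ are at most $\lVert D\rVert_1$, we get \eqref{hardy}.

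The commutator has the kernel $D(x,y)(\chi(x)-\chi(y))/|x-y|$, so its Hilbert-Schmidt norm is at most $\lVert\nabla\chi\rVert_{L^\infty}\lVert D\rVert_2$. This gives \eqref{comm}. The last assertion follows from
\[
\langle w,G(D_\Phi)w\rangle=\frac12\sum_{i=1}^N\iint\frac{|w(x)\varphi_i(y)-\varphi_i(x)w(y)|^2}{|x-y|}\,dxdy.\qedhere
\]
\end{proof}

The operator $V+G(D)$ is symmetric. By \eqref{hardy} and the Kato-Rellich theorem, $F(D)$ is therefore selfadjoint on $H^2$ and bounded below. Put $b:=2Z+4N+5$.

\begin{lem}\label{minmax}
Let $D,\tilde D\in\mathcal T$ have trace norm at most $N+1$.

(1) If $w\in H^2$, $\lVert w\rVert=1$ and $\langle w,F(D)w\rangle\leq1$, then $\lVert\nabla w\rVert\leq b$.

(2) For all $j$ we have $\lambda_j(D)\leq0$ and $|\lambda_j(D)-\lambda_j(\tilde D)|\leq4b\lVert D-\tilde D\rVert_1$.
\end{lem}

\begin{proof}
For $\lVert w\rVert=1$, \eqref{hardy} gives
$$\big|\langle w,F(D)w\rangle-\lVert\nabla w\rVert^2\big|\leq(b-1)\lVert\nabla w\rVert.$$
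This implies (1). It also implies $\lambda_j(D)\leq0$, because $\lVert\nabla w\rVert\leq\delta\lVert w\rVert$ on the infinite-dimensional space of functions with Fourier support in $\{|\xi|\leq\delta\}$, and $\delta>0$ is arbitrary. Hence in the definition of $\lambda_j(D)$ we may restrict to subspaces on which the maximum is at most $1$. For unit vectors $w$ in such a subspace, (1) and \eqref{hardy} give $|\langle w,G(\tilde D-D)w\rangle|\leq4b\lVert D-\tilde D\rVert_1$. Thus $\lambda_j(\tilde D)\leq\lambda_j(D)+4b\lVert D-\tilde D\rVert_1$, and we can exchange $D$ and $\tilde D$.
\end{proof}

\section{Compactness and analyticity of the SCF map}\label{map}
From now on we fix an SCF sequence satisfying (UWP). Choose $\eta\in(0,1]$ with $8b\eta\leq\gamma/2$ and $4\eta^2\leq\gamma/8$, and let
$$U:=\{D\in\mathcal T:\lVert D-D_k\rVert_1<\eta\text{ for some }k\geq0\}.$$
This open set contains the closure of $\{D_k\}$. Since $\lVert D_k\rVert_1=N$, Lemma \ref{minmax} applies on $U$ and yields
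\begin{equation}\label{gap}
\lambda_N(D)+\gamma/2\leq\lambda_{N+1}(D)\leq0,\qquad D\in U.
\end{equation}
By the min-max principle, $\lambda_1(D),\dots,\lambda_N(D)$ are then eigenvalues of $F(D)$, and the rest of the spectrum lies in $[\lambda_{N+1}(D),\infty)$. Let $T(D)$ be the spectral projection of rank $N$ for these eigenvalues. We call $T:U\to\mathcal T$ the SCF map, since
$$D_{k+1}=T(D_k).$$

A map between open subsets of real Banach spaces is called analytic if it is locally the sum of a power series of bounded multilinear maps, converging in norm. Compositions of analytic maps are analytic \cite{Wh}.

\begin{lem}\label{T}
(1) The set $T(U)$ is relatively compact in $\mathcal T$.

(2) Near each point of $U$ there is an analytic map $D\mapsto\Psi(D)={}^t(\psi_1(D),\dots,\psi_N(D))$ into $(H^2)^N$ such that $\Psi(D)\in\mathcal W$ and $T(D)=D_{\Psi(D)}$. In particular, $T$ is analytic.
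\end{lem}

\begin{proof}
(1) Let $\mathcal S$ be the set of all unit vectors $\varphi\in H^2$ such that $F(D)\varphi=\lambda\varphi$ for some $D\in U$ and some $\lambda\leq-\gamma/2$. By \eqref{gap}, $T(U)$ lies in the image of $\mathcal S^N$ under the continuous quadratic map
\begin{equation}\label{quad}
(L^2)^N\ni(\varphi_1,\dots,\varphi_N)\mapsto\sum_{i=1}^N\langle\varphi_i,\cdot\,\rangle\varphi_i\in\mathcal T.
\end{equation}
So it suffices to show that $\mathcal S$ is relatively compact in $L^2$.

Take $\varphi\in\mathcal S$ with its $D$ and $\lambda$. Then $\lVert\nabla\varphi\rVert\leq b$ by Lemma \ref{minmax}. Fix a smooth function $\chi$ equal to $0$ for $|x|\leq1$ and to $1$ for $|x|\geq2$. Let $r\geq1$ be so large that $|V(x)|\leq\gamma/8$ for $|x|\geq r$, and set $\chi_r(x):=\chi(x/r)$ and $w:=\chi_r\varphi$. We have
$$(F(D)-\lambda)w=-2\nabla\chi_r\cdot\nabla\varphi-(\Delta\chi_r)\varphi+[G(D),\chi_r]\varphi.$$
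By \eqref{comm}, the right-hand side has norm at most $C/r$, where $C$ depends only on $b$, $N$ and $\chi$. On the other hand, choose $k$ with $\lVert D-D_k\rVert_1<\eta$. Since $G(D_k)\geq0$, \eqref{hardy} gives
$$\langle w,(-\Delta+G(D))w\rangle\geq\lVert\nabla w\rVert^2-4\eta\lVert\nabla w\rVert\lVert w\rVert\geq-4\eta^2\lVert w\rVert^2\geq-\frac\gamma8\lVert w\rVert^2.$$
As $V-\lambda\geq3\gamma/8$ on the support of $w$, we obtain
$$\frac\gamma4\lVert w\rVert^2\leq\langle w,(F(D)-\lambda)w\rangle\leq\frac Cr\lVert w\rVert.$$
Hence $\lVert\varphi\rVert_{L^2(|x|\geq2r)}\leq4C/(\gamma r)$ for all $\varphi\in\mathcal S$ and all large $r$. Since $\mathcal S$ is also bounded in $H^1$, Rellich's theorem shows that it is relatively compact in $L^2$.

(2) Fix $B\in U$, and let $\Gamma\subset\mathbb C$ be a circle in the resolvent set of $F(B)$ that encloses $\lambda_1(B),\dots,\lambda_N(B)$ and no other part of the spectrum. The $\lambda_j$ are continuous, so for $D$ near $B$,
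$$T(D)=\frac1{2\pi i}\oint_\Gamma(\zeta-F(D))^{-1}d\zeta=\sum_{m=0}^\infty\frac1{2\pi i}\oint_\Gamma R(\zeta)\big(G(D-B)R(\zeta)\big)^md\zeta,$$
where $R(\zeta):=(\zeta-F(B))^{-1}$. The operators $R(\zeta):L^2\to H^2$ are bounded uniformly on $\Gamma$. By \eqref{hardy}, this power series in $D-B$ therefore converges in $\mathcal L(L^2,H^2)$ when $\lVert D-B\rVert_1$ is small.

Let $v_1,\dots,v_N$ be an orthonormal basis of $\Ran T(B)$. The vectors $T(D)v_i\in H^2$ are analytic in $D$ and orthonormal at $D=B$. For $D$ near $B$, define $\Psi(D)$ as their Gram-Schmidt orthonormalization in $L^2$. This procedure uses only continuous real multilinear operations and the function $t^{-1/2}$ near $t=1$, so $\Psi$ is analytic. Finally, $T$ is the composition of $\Psi$ with \eqref{quad}.
\end{proof}

\section{\L ojasiewicz inequality}\label{lojsec}
We use two classical theorems. The first is the analytic inverse function theorem \cite{Wh}: an analytic map between Banach spaces whose derivative at a point is an isomorphism has an analytic local inverse there. The second is the inequality of \L ojasiewicz \cite{Lo}: if $u$ is a real-analytic function near $0\in\mathbb R^m$ with $u(0)=0$, then there are $\theta\in(0,1/2]$ and $C>0$ such that
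\begin{equation}\label{classical}
|u(y)|^{1-\theta}\leq C|\nabla u(y)|\qquad\text{for $y$ near $0$}.
\end{equation}

\begin{lem}\label{loj}
Let $O$ be an open subset of a real Banach space $X$. Let $K:O\to X$ and $f:O\to\mathbb R$ be analytic, with $K(O)$ relatively compact. Suppose that $a\in O$ is a fixed point of $K$ and that
\begin{equation}\label{dom}
\lVert f'(z)\rVert_{X^*}\leq C\lVert z-K(z)\rVert_X
\end{equation}
for $z$ near $a$. Then there are $\theta\in(0,1/2]$ and $\kappa>0$ such that, for $z$ near $a$,
$$|f(z)-f(a)|^{1-\theta}\leq\kappa\lVert z-K(z)\rVert_X.$$
\end{lem}

\begin{proof}
We may assume that $a=0$ and $f(0)=0$. Put $S(z):=z-K(z)$. Throughout the proof $z$ lies in a sufficiently small ball around $0$, and $C$ denotes constants independent of $z$.

On the unit ball of $X$, the operator $K'(0)$ is the uniform limit as $t\downarrow0$ of the maps $v\mapsto K(tv)/t$, each of which has relatively compact range. So $K'(0)$ is compact, and $S'(0)=I-K'(0)$ is Fredholm of index zero. Hence there is a bounded operator $L$ of finite rank such that $S'(0)+L$ is an isomorphism. Let $g$ be the analytic local inverse of $S+L$ near $0$, and set $\hat z:=g(Lz)$. Since $z=g(S(z)+Lz)$ and $g$ is Lipschitz near $0$,
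$$\lVert z-\hat z\rVert_X\leq C\lVert S(z)\rVert_X.$$
As $S$ is also Lipschitz near $0$, its norm is at most $C\lVert S(z)\rVert_X$ on the segment from $z$ to $\hat z$. By \eqref{dom} the same holds for the norm of $f'$. Therefore
\begin{equation}\label{two}
\lVert f'(\hat z)\rVert_{X^*}\leq C\lVert S(z)\rVert_X,\qquad|f(z)-f(\hat z)|\leq C\lVert S(z)\rVert_X^2.
\end{equation}
Now apply \eqref{classical} at the point $Lz$ to the restriction of $f\circ g$ to the finite-dimensional space $\Ran L$. By the chain rule,
$$|f(\hat z)|^{1-\theta}\leq C\lVert f'(\hat z)\rVert_{X^*}.$$
(If $L=0$, then $f(\hat z)=0$ and we take $\theta=1/2$.) Together with \eqref{two} this gives
$$|f(z)|^{1-\theta}\leq|f(\hat z)|^{1-\theta}+|f(z)-f(\hat z)|^{1-\theta}\leq C\lVert S(z)\rVert_X+C\lVert S(z)\rVert_X^{2-2\theta}.$$
The lemma follows, because $2-2\theta\geq1$ and $\lVert S(z)\rVert_X\leq1$.
\end{proof}

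\section{Proof of the main theorems}\label{proofs}
Let $\mathcal P:=\{D_\Phi:\Phi\in\mathcal W\}$. For an operator $B$ defined on $H^2$ we write $\Tr(BD_\Phi)=\sum_i\langle\varphi_i,B\varphi_i\rangle$. The functional of Canc\`es and Le Bris is
$$E(P,Q):=\Tr(hQ)+\Tr(F(Q)P),\qquad P,Q\in\mathcal P.$$
It is symmetric, because
$$\Tr(G(Q)P)=\iint\frac{\rho_P(x)\rho_Q(y)-Q(x,y)P(y,x)}{|x-y|}\,dxdy,$$
and it is bounded below by $2N\inf\sigma(h)$, because $G(Q)\geq0$. We first record how much it decreases in one step, and then verify the hypothesis \eqref{dom}.

\begin{lem}\label{descent}
For $D\in U$ and $P\in\mathcal P$,
$$\Tr(F(D)P)-\Tr(F(D)T(D))\geq\frac\gamma{8N}\lVert P-T(D)\rVert_1^2.$$
\end{lem}

\begin{proof}
Put $Q:=T(D)$ and $B:=F(D)-\lambda_N(D)$. By \eqref{gap} we have $B\geq\frac\gamma2(1-Q)+BQ$, where $BQ\leq0$ has finite rank. Since $P\leq1$, it follows that
$$\Tr(BP)\geq\frac\gamma2\Tr((1-Q)P)+\Tr(BQ)=\frac\gamma4\lVert P-Q\rVert_2^2+\Tr(BQ).$$
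The shift by $\lambda_N(D)$ cancels, as $\Tr P=\Tr Q$. Finally, $P-Q$ has rank at most $2N$, so $\lVert P-Q\rVert_1^2\leq2N\lVert P-Q\rVert_2^2$.
\end{proof}

Let $X:=\mathcal T\times\mathcal T$, normed by the sum of the two trace norms. On $O:=U\times U$ define
$$K(D,\tilde D):=(T(\tilde D),T(D)),\qquad f(D,\tilde D):=E(T(D),T(\tilde D)).$$

\begin{lem}\label{grad}
The maps $K$ and $f$ are analytic, $K(O)$ is relatively compact, and every point of $O$ has a neighborhood on which \eqref{dom} holds with some constant $C$.
\end{lem}

\begin{proof}
By \eqref{hardy}, $E(D_\Phi,D_{\tilde\Phi})$ is given by a continuous real polynomial in $(\Phi,\tilde\Phi)\in(H^2)^{2N}$. So the first two assertions follow from Lemma \ref{T}.

Let $(D,\tilde D)$ vary near a given point of $O$, and let $\Psi$ be the map of Lemma \ref{T} (2) near the first coordinate of that point. Since $F(T(\tilde D))=F(D)+G(T(\tilde D)-D)$, we have for $B$ near $D$
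$$f(B,\tilde D)=\Tr(hT(\tilde D))+\Tr(F(D)T(B))+\sum_{i=1}^N\langle\psi_i(B),G(T(\tilde D)-D)\psi_i(B)\rangle.$$
The first term does not depend on $B$, and the second is minimal at $B=D$ by Lemma \ref{descent}. Only the third contributes to the derivative at $B=D$. Thus, for $Y\in\mathcal T$,
$$\partial_Df(D,\tilde D)Y=2\,\mathrm{Re}\sum_{i=1}^N\langle\psi_i'(D)Y,G(T(\tilde D)-D)\psi_i(D)\rangle.$$
As $\Psi$ and $\Psi'$ are locally bounded, \eqref{hardy} bounds this by $C\lVert Y\rVert_1\lVert D-T(\tilde D)\rVert_1$. By symmetry, the derivative in $\tilde D$ has norm at most $C\lVert\tilde D-T(D)\rVert_1$. These two bounds give \eqref{dom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} Put $E_k:=E(D_k,D_{k+1})$ and $\alpha_k:=\lVert D_{k+2}-D_k\rVert_1$. The symmetry of $E$ and Lemma \ref{descent} give
\begin{equation}\label{decrease}
d_k:=E_k-E_{k+1}=\Tr(F(D_{k+1})D_k)-\Tr(F(D_{k+1})D_{k+2})\geq\frac\gamma{8N}\alpha_k^2.
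\end{equation}
So $E_k$ decreases to a finite limit $\mu$, and $\alpha_k\to0$. Set $e_k:=E_k-\mu\geq0$. The points $z_k:=(D_k,D_{k+1})$ satisfy $K(z_k)=(D_{k+2},D_{k+1})$, and hence
$$\lVert z_k-K(z_k)\rVert_X=\alpha_k,\qquad f(z_k)=E_{k+1}.$$
By Lemma \ref{T} (1), $\{z_k\}$ is relatively compact. Its cluster points form a compact subset of $O$, and each cluster point $a$ satisfies $K(a)=a$ and $f(a)=\mu$. By Lemma \ref{grad}, Lemma \ref{loj} applies at each of them. Finitely many of the resulting open neighborhoods cover all cluster points, and their union contains $z_k$ for all large $k$. Take the smallest $\theta$ and the largest $\kappa$ belonging to these neighborhoods. For all large $k$ we then have $e_k\leq1$ and
\begin{equation}\label{along}
e_{k+1}^{1-\theta}\leq\kappa\alpha_k.
\end{equation}

\textbf{Step 2.} For such $k$ we have $d_k\leq1$, so \eqref{decrease} and \eqref{along} imply
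$$e_k^{1-\theta}\leq e_{k+1}^{1-\theta}+d_k^{1-\theta}\leq Cd_k^{1/2},$$
with $C$ independent of $k$. If $d_k>0$, the concavity of $t^\theta$ yields
$$e_k^\theta-e_{k+1}^\theta\geq\frac{\theta d_k}{e_k^{1-\theta}}\geq\frac\theta Cd_k^{1/2}\geq\frac\theta C\Big(\frac\gamma{8N}\Big)^{1/2}\alpha_k.$$
If $d_k=0$, the leftmost and rightmost expressions both vanish. Summing over $k$ gives $\sum_k\alpha_k<\infty$. Therefore $D_{2k}\to P$ and $D_{2k+1}\to Q$ in $\mathcal T$ for some $P,Q\in U$. By continuity of $T$,
\begin{equation}\label{cycle}
T(P)=Q,\qquad T(Q)=P.
\end{equation}

\textbf{Step 3.} Let $\Psi$ be the map of Lemma \ref{T} (2) near $P$. For large $k$, both $\Psi(D_{2k})$ and $\Phi^{2k+1}$ are orthonormal bases of $\Ran D_{2k+1}$. So there is a unitary matrix $A_{2k+1}$ with
$$A_{2k+1}\Phi^{2k+1}=\Psi(D_{2k}).$$
The right-hand side converges in $(H^2)^N$ to $\tilde\Xi^\infty:=\Psi(P)\in\mathcal W$, and $D_{\tilde\Xi^\infty}=T(P)=Q$. The same argument near $Q$ gives unitary matrices $A_{2k}$ and $\Xi^\infty\in\mathcal W$ with $A_{2k}\Phi^{2k}\to\Xi^\infty$ in $(H^2)^N$ and $D_{\Xi^\infty}=P$. The finitely many remaining $A_k$ are taken to be the identity.
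\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Write $P=D_{\Xi^\infty}$ and $Q=D_{\tilde\Xi^\infty}$ as above. The continuity of the $\lambda_j$ gives (1), and also $\epsilon_i^{2k+1}=\lambda_i(D_{2k})\to\lambda_i(P)$. By \eqref{cycle} we have $D_{\hat\Phi^\infty}=T(P)=Q$, which completes (2). Conditions (a) and (b) both say that $P=Q$. Condition (c) says that $Q=T(Q)$, which is the same by \eqref{cycle}. If $P=Q$, then $F(D_{\hat\Phi^\infty})=F(P)$, so the eigenvalue equations defining $\hat\Phi^\infty$ are the Hartree-Fock equation.
\end{proof}

\begin{thebibliography}{99}
\bibitem{As} S. Ashida, Convergence of SCF sequences for the Hartree-Fock equation, J. Math. Sci. Univ. Tokyo \textbf{30} (2023), 241--285. Statements are numbered here as in arXiv:2205.10300.
\bibitem{CB} E. Canc\`es and C. Le Bris, On the convergence of SCF algorithms for the Hartree-Fock equations, M2AN Math. Model. Numer. Anal. \textbf{34} (2000), 749--774.
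\bibitem{Ch} R. Chill, On the \L ojasiewicz-Simon gradient inequality, J. Funct. Anal. \textbf{201} (2003), 572--601.
\bibitem{FM} P. M. N. Feehan and M. Maridakis, \L ojasiewicz-Simon gradient inequalities for analytic and Morse-Bott functions on Banach spaces, J. Reine Angew. Math. \textbf{765} (2020), 35--67.
\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.
\bibitem{Le} A. Levitt, Convergence of gradient-based algorithms for the Hartree-Fock equations, ESAIM Math. Model. Numer. Anal. \textbf{46} (2012), 1321--1336.
\bibitem{Lo} S. \L ojasiewicz, Ensembles semi-analytiques, I.H.E.S. lecture notes, 1965.
\bibitem{RS4} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press, 1978.
\bibitem{Sa} J. Salomon, Convergence of the time-discretized monotonic schemes, M2AN Math. Model. Numer. Anal. \textbf{41} (2007), 77--93.
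\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. \textbf{118} (1983), 525--571.
\bibitem{Wh} E. F. Whittlesey, Analytic functions in Banach spaces, Proc. Amer. Math. Soc. \textbf{16} (1965), 1077--1083.
\bibitem{Ze} E. Zeidler, Nonlinear Functional Analysis and its Applications I: Fixed-Point Theorems, Springer, 1986.
\end{thebibliography}

\end{document}
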